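\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[svgnames]{xcolor}
\usepackage[sc]{mathpazo}
\usepackage[colorlinks=true,urlcolor=MidnightBlue,citecolor=DarkGreen]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\emph{\color{DarkGreen}#1}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Tamari}{\mathcal{T}}
\newcommand{\last}[1]{\overline{#1}}
\DeclareMathOperator{\inv}{Inv}
\DeclareMathOperator{\Weak}{Weak}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\NN}{NN}

\title{Parabolic Tamari Lattices via Rectangles and Reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of M\"uhle and Williams that the $231$-avoiding elements of a parabolic quotient of $\Sym_n$ form a lattice quotient of the weak order.  The congruence is generated by a local move.  It respects meets because its classes are determined by the rectangles contained in an inversion set, and it respects joins because the move is symmetric under reversal.  We also derive the bijections with parabolic noncrossing and nonnesting partitions from a single recursion.
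\end{abstract}

\maketitle

\section{Introduction}

\subsection{Parabolic Tamari Lattices}
Under the weak order, the $231$-avoiding permutations of $\Sym_n$ form the \defn{Tamari lattice}.  A.~Bj\"orner and M.~Wachs showed that this is a sublattice of the weak order~\cite[Section~9]{BW}, and N.~Reading showed that it is a lattice quotient~\cite{Reading}.  For each set $J$ of adjacent transpositions, H.~M\"uhle and N.~Williams singled out a set $\Sym_n^J(231)$ of pattern-avoiding elements in the parabolic quotient $\Sym_n^J$.  Their main theorem is the following.

\begin{theorem}[{\cite[Theorem~1.1]{MW}}]\label{thm:lattice}
  For all $n>0$ and $J\subseteq S$, the weak order on $\Sym_n^J(231)$ is a lattice $\Tamari_n^J$, and $\Tamari_n^J$ is a lattice quotient of $\Weak(\Sym_n^J)$.  It need not be a sublattice.
\end{theorem}

The proof in \cite{MW} first shows that every element has a greatest avoiding element below it, by an induction with five cases, the last of which needs a second induction.  It then requires an analogous upward projection for a second pattern, and a comparison of the fibers of the two projections.  W.~Fang, H.~M\"uhle and J.-C.~Novelli later described $\Tamari_n^J$ by a ``consecutive Lehmer code''~\cite{FMN}, taking two of these lemmas from \cite{MW} as input.  The lattice $\Tamari_n^J$ is also isomorphic to a $\nu$-Tamari lattice~\cite{CFM,FMN}, and N.~Bergeron, N.~Cartier, C.~Ceballos and V.~Pilaud used pipe dreams to realize $\nu$-Tamari lattices as quotients of weak order intervals~\cite{BCCP}.

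Our proof of Theorem~\ref{thm:lattice} constructs neither projection and uses no induction.  We define an equivalence relation by a local move, and observe that two permutations are equivalent exactly when their inversion sets contain the same members of a certain family of rectangles.  Such a relation automatically respects meets.  Listing the blocks of a permutation backwards preserves the move and turns joins into meets, so the relation respects joins as well.  All that we assume is that the weak order on $\Sym_n$ is a lattice, together with the description of its cover relations.

The closest earlier work is \cite{FMN}, whose code carries the same information as our set of rectangles.  What we add is that this invariant, combined with reversal, proves the theorem from scratch.  Remark~\ref{rem:credit} gives detailed attributions.

\subsection{Parabolic Catalan Objects}
M\"uhle and Williams also introduced the sets $\NC_n^J$ and $\NN_n^J$ of parabolic noncrossing and nonnesting partitions, and related them to $\Sym_n^J(231)$.

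\begin{theorem}[{\cite[Theorem~1.2]{MW}}]\label{thm:bijections}
  For all $n>0$ and $J\subseteq S$, there are explicit bijections between the sets $\Sym_n^J(231)$, $\NC_n^J$ and $\NN_n^J$.
\end{theorem}

Their two bijections come from two different recursions.  C.~Ceballos, W.~Fang and H.~M\"uhle gave another proof, which passes through a fourth family consisting of colored trees~\cite[Theorem~I]{CFM}.  We obtain both bijections at once, by checking that the three families grow in the same way when a block is added on the left.

\subsection{Outline of the Paper}
Section~\ref{sec:symmetric} fixes notation.  Theorem~\ref{thm:lattice} is proved in Section~\ref{sec:tamari}, and Theorem~\ref{thm:bijections} in Section~\ref{sec:partitions}.

\section{The Symmetric Group}\label{sec:symmetric}

\subsection{Weak Order}
Let $\Sym_n$ be the group of permutations $w=w_1w_2\ldots w_n$ of $[n]:=\{1,\ldots,n\}$, and let $S:=\{s_1,\ldots,s_{n-1}\}$, where $s_i$ exchanges $i$ and $i+1$.  An \defn{inversion} of $w$ is a pair of positions $(i,k)$ with $i<k$ and $w_i>w_k$.  It is a \defn{descent} if $w_i=w_k+1$.  We write $\inv(w)$ for the set of inversions, and define the \defn{(left) weak order} by setting $u\leq v$ when $\inv(u)\subseteq\inv(v)$.

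We use two classical facts~\cite[Chapter~3]{BB}.  First, the weak order on $\Sym_n$ is a lattice.  Second, $v$ covers $u$, written $u\lessdot v$, if and only if $u$ is obtained from $v$ by exchanging $v_i$ and $v_k$ for some descent $(i,k)$ of $v$.  In this case $\inv(u)=\inv(v)\setminus\{(i,k)\}$.

A \defn{congruence} on a lattice is an equivalence relation $\equiv$ such that $u\equiv v$ implies $u\wedge x\equiv v\wedge x$ and $u\vee x\equiv v\vee x$ for all $x$.  Its classes form the \defn{quotient lattice}, in which $[u]\leq[v]$ if and only if $u\wedge v\equiv u$.

\subsection{Parabolic Quotients}
Fix $J\subseteq S$, and cut $[n]$ between $i$ and $i+1$ for each $s_i\notin J$.  The resulting intervals are the \defn{regions}.  We write $\last{i}$ for the last position in the region of $i$.  An \defn{arc} is a pair $(i,k)$ with $i<k$ whose ends lie in different regions.

The \defn{parabolic quotient} $\Sym_n^J$ consists of the permutations that increase on each region, that is, those whose inversions are all arcs.  The regions cut the one-line notation into \defn{blocks}, which we separate by bars.  One element of $\Sym_n^J$ has every arc as an inversion: put the largest values in the first block, the next largest in the second, and so on.  Hence $\Sym_n^J$ is a lower interval of the weak order.  It is therefore a lattice $\Weak(\Sym_n^J)$, with the same meets, joins and covers as in $\Sym_n$.

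\section{Parabolic Tamari Lattices}\label{sec:tamari}

In this section we define an equivalence relation on $\Sym_n^J$, show that it is a congruence, and identify the least elements of its classes.

\subsection{$231$-Avoidance and Moves}
We begin by restating \cite[Definition~3.2]{MW}.

\begin{definition}
  A descent $(i,k)$ of $w\in\Sym_n^J$ is \defn{bad} if $w_j>w_i$ for some $j$ in a region strictly between the regions of $i$ and $k$; otherwise it is \defn{good}.  The set $\Sym_n^J(231)$ of \defn{$(J,231)$-avoiding} permutations consists of the elements of $\Sym_n^J$ with no bad descent.
\end{definition}

Every $j\leq k$ in the region of $k$ satisfies $w_j\leq w_k<w_i$.  So for a descent $(i,k)$ of $w$,
\begin{equation}\label{eq:good}
  (i,k)\text{ is good}\quad\Longleftrightarrow\quad w_j<w_i\text{ for all }j\text{ with }\last{i}<j\leq k.
\end{equation}

\begin{definition}\label{def:move}
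  A \defn{move} exchanges two consecutive values $m$ and $m+1$ in an element of $\Sym_n^J$, provided that some block strictly between their blocks contains a larger value.  We write $u\equiv v$ if $u$ and $v$ are connected by a sequence of moves.
\end{definition}

Thus the moves are the covers of $\Weak(\Sym_n^J)$ that come from bad descents, traversed in either direction.

\subsection{Rectangles and Meets}
The \defn{rectangle} of an arc $(i,k)$ is the set of arcs
\[
  R_{i,k}:=\{i,\ldots,\last{i}\}\times\{\last{i}+1,\ldots,k\}.
\]
It is the inversion set of an element $g_{i,k}\in\Sym_n^J$: starting from the identity, rotate the entries in positions $i,\ldots,k$ so that the largest ones occupy positions $i,\ldots,\last{i}$.  For $w\in\Sym_n^J$, let
\[
  G(w):=\bigl\{\text{arcs }(i,k)\bigm| R_{i,k}\subseteq\inv(w)\bigr\}=\bigl\{\text{arcs }(i,k)\bigm| g_{i,k}\leq w\bigr\}.
\]
The map $G$ is order-preserving, and the definition of a meet gives
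\begin{equation}\label{eq:meet}
  G(u\wedge v)=G(u)\cap G(v).
\end{equation}

\begin{lemma}\label{lem:cover}
  A cover $u\lessdot v$ in $\Weak(\Sym_n^J)$ is a move if and only if $G(u)=G(v)$.
\end{lemma}
\begin{proof}
  Write $\inv(u)=\inv(v)\setminus\{(i,k)\}$.  Then $G(u)\neq G(v)$ if and only if some rectangle contains $(i,k)$ and lies in $\inv(v)$.  The smallest rectangle containing $(i,k)$ is $R_{i,k}$, so this happens if and only if $R_{i,k}\subseteq\inv(v)$.  Since $v$ increases on $\{i,\ldots,\last{i}\}$, this inclusion says that $v_j<v_i$ for $\last{i}<j\leq k$.  By \eqref{eq:good}, that means that $(i,k)$ is a good descent of $v$.
\end{proof}

\begin{proposition}\label{prop:meets}
  We have $u\equiv v$ if and only if $G(u)=G(v)$.  Consequently, $u\equiv v$ implies $u\wedge x\equiv v\wedge x$ for all $x\in\Sym_n^J$.
\end{proposition}
\begin{proof}
  Moves preserve $G$ by Lemma~\ref{lem:cover}.  Conversely, if $G(u)=G(v)$, then $G(u\wedge v)=G(u)$ by \eqref{eq:meet}.  So $G$ is constant along a chain of covers from $u\wedge v$ to $u$, and each of these covers is a move.  Hence $u\equiv u\wedge v$, and likewise $v\equiv u\wedge v$.  The second claim now follows from \eqref{eq:meet}.
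\end{proof}

\subsection{Reversal and Joins}
Let $J^*:=\{s_{n-i}\mid s_i\in J\}$.  The \defn{reversal} $w^*\in\Sym_n^{J^*}$ of $w\in\Sym_n^J$ lists the blocks of $w$ in the opposite order, keeping each block increasing.  For instance, $(25|1|346)^*=346|1|25$.  Clearly $w^{**}=w$.

\begin{proposition}\label{prop:joins}
  If $u\equiv v$, then $u\vee x\equiv v\vee x$ for all $x\in\Sym_n^J$.
\end{proposition}
\begin{proof}
  Reversal carries the entry in position $i$ to a position $i^*$ that does not depend on $w$.  The map $(i,k)\mapsto(k^*,i^*)$ is a bijection from the arcs for $J$ to the arcs for $J^*$, and an arc $(i,k)$ lies in $\inv(w)$ if and only if $(k^*,i^*)\notin\inv(w^*)$.  So reversal is an anti-isomorphism from $\Weak(\Sym_n^J)$ to $\Weak(\Sym_n^{J^*})$.

  Definition~\ref{def:move} does not distinguish left from right, so $u\equiv v$ if and only if $u^*\equiv v^*$.  Proposition~\ref{prop:meets}, applied to $J^*$, now gives
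  \[
    (u\vee x)^*=u^*\wedge x^*\equiv v^*\wedge x^*=(v\vee x)^*,
  \]
  and we reverse once more.
\end{proof}

\subsection{The Quotient}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
  By Propositions~\ref{prop:meets} and~\ref{prop:joins}, the relation $\equiv$ is a congruence on $\Weak(\Sym_n^J)$.  Each class is closed under meets, and so has a least element.

  If $w$ has a bad descent, then a move leads down from $w$, and $w$ is not least in its class.  Conversely, if $z<w$ and $z\equiv w$, then $G$ is constant along a chain of covers from $z$ to $w$.  The last of these covers is a move by Lemma~\ref{lem:cover}, so $w$ has a bad descent.  Hence the least elements of the classes are exactly the elements of $\Sym_n^J(231)$.

  For two such elements $u$ and $v$, the minimality of $u$ gives
  \[
    [u]\leq[v]\iff u\wedge v\equiv u\iff u\wedge v=u\iff u\leq v.
  \]
  Thus $u\mapsto[u]$ is an isomorphism from the weak order on $\Sym_n^J(231)$ to the quotient lattice.

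  For the last assertion we use the example of \cite{MW}, with $n=4$ and $J=\{s_2\}$.  The permutations $4|13|2$ and $3|24|1$ have no bad descent.  Their common inversions are $(1,2)$, $(1,4)$ and $(3,4)$, so their meet in the weak order is $3|14|2$, which has the bad descent $(1,4)$.
\end{proof}

\begin{remark}
  The isomorphism above shows that the least element of $[w]$ is the greatest $(J,231)$-avoiding permutation below $w$.  So we recover \cite[Lemma~3.8]{MW}, and $\equiv$ is the congruence considered there.  Reversal also shows that $\Tamari_n^{J^*}$ is dual to $\Tamari_n^J$.  This duality is known; it follows, for instance, from \cite[Theorem~II]{CFM} and the duality of $\nu$-Tamari lattices~\cite{PRV}.
\end{remark}

\begin{remark}\label{rem:credit}
  For $J=\emptyset$, our move is the sylvester relation of F.~Hivert, J.-C.~Novelli and J.-Y.~Thibon~\cite{HNT}, applied to inverse permutations.  For general $J$, the corresponding covers appear in \cite[Lemma~3.16]{MW}.  The $g_{i,k}$ are the join-irreducible elements of $\Tamari_n^J$, and their inversion sets were computed by M\"uhle~\cite[Section~3]{Muehle}.  The $i$-th entry of the code of \cite{FMN}, which extends a code from \cite{BW}, counts the arcs $(i,k)$ in $G(w)$.  Lemma~\ref{lem:cover} is in substance the analysis of that code along covers in \cite[Section~3.2]{FMN}.  Finally, recording which members of a fixed set lie below an element is a standard way to produce a relation that respects meets; see N.~Reading and T.~Thummar~\cite[Proposition~2.1.7]{RT}, who credit R.~Freese and J.~B.~Nation.
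\end{remark}

\section{Parabolic Noncrossing and Nonnesting Partitions}\label{sec:partitions}

\subsection{Partitions as Sets of Arcs}
A \defn{bump} of a set partition of $[n]$ is a pair $(i,k)$, with $i<k$, of consecutive elements of one part.  The following is \cite[Definitions~4.1 and~5.1]{MW}.

\begin{definition}
  Consider a set partition of $[n]$ in which no part meets a region twice.  It belongs to $\NN_n^J$ if no two bumps $(i,k)$ and $(j,l)$ satisfy $i<j<l<k$.  It belongs to $\NC_n^J$ if any two bumps $(i,k)$ and $(j,l)$ obey these rules:
  \begin{itemize}
    \item if $i<j<k<l$, then $j$ shares a region with $i$ or with $k$;
    \item if $i<j<l<k$, then $j$ does not share a region with $i$.
  \end{itemize}
\end{definition}

We identify a partition with its set of bumps.  The partitions in which no part meets a region twice are then the sets of arcs with distinct left ends and distinct right ends.  Say that an arc $(j,l)$ \defn{hides} the positions $\last{j}+1,\ldots,l$.  A set of arcs with distinct left ends lies in $\NC_n^J$, respectively $\NN_n^J$, exactly when any two of its arcs $(i,k)$ and $(j,l)$ with $i<j$ satisfy the corresponding condition below.
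\begin{itemize}
  \item[(C)] If $i$ and $j$ share a region, then $k<l$.  Otherwise, $(j,l)$ does not hide $k$.
  \item[(N)] We have $k<l$.
\end{itemize}
Note that each condition excludes $k=l$.

\subsection{Adding a Region}

\begin{definition}
  A position $k$ is \defn{free}
  \begin{itemize}
    \item for $w\in\Sym_n^J(231)$, if $w_j<w_k$ for all $j<k$;
    \item for a member of $\NC_n^J$, if none of its arcs hides $k$;
    \item for a member of $\NN_n^J$, if all of its arcs end to the right of $k$.
  \end{itemize}
\end{definition}

Suppose that there are at least two regions.  Let $[a]$ be the first one, and let $X:=\{a+1,\ldots,n\}$.  The three families are also defined on $X$ with its regions, and we keep the names of the positions.  To \defn{restrict} a partition to $X$, delete the arcs that start in $[a]$.  To restrict a permutation, delete its first block and keep the relative order of the other entries.

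\begin{lemma}\label{lem:extend}
  Each of the three families is closed under restriction.  Let $x'$ be a member of one of them on $X$, and let $F$ be its set of free positions.  The members $x$ of that family on $[n]$ that restrict to $x'$ correspond bijectively to the pairs $(A,B)$ with
  \[
    A\subseteq[a],\qquad B\subseteq F,\qquad |A|=|B|.
  \]
  The free positions of $x$ are the elements of $[a]$, together with the elements of $F$ that are
  \begin{itemize}
    \item larger than every element of $B$, for permutations and noncrossing partitions;
    \item smaller than every element of $B$, for nonnesting partitions.
  \end{itemize}
\end{lemma}
\begin{proof}
  Conditions (C) and (N) survive the deletion of arcs.  When we add arcs starting in $[a]$ to $x'$, either condition says precisely that the new arcs end in $F$, and that their right ends increase with their left ends.  So the new arcs match a set $A\subseteq[a]$ with a set $B\subseteq F$ in increasing order.  The free positions can be read off from the definition.

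  Now let $w\in\Sym_n^J$ be arbitrary, let $w'$ be its restriction, and let $F$ be the set of positions of the left-to-right maxima of $w'$.  The \emph{word} of a permutation lists the positions in order of increasing value, so that a descent $(i,k)$ is a letter $k$ followed immediately by a smaller letter $i$.  The word of $w$ is obtained from the word of $w'$ by inserting the letters $1,\ldots,a$ in increasing order.  We group the inserted letters into maximal runs of adjacent letters.  By \eqref{eq:good}, a descent $(i,k)$ with $i\in[a]$ is good if and only if $k\in F$.  Hence all such descents are good if and only if
  \begin{equation}\label{eq:runs}
    \text{every run begins the word or immediately follows a letter of }F.
  \end{equation}
  Assume \eqref{eq:runs}.  A descent $(i,k)$ of $w'$ has $k\notin F$, so no run is inserted between $k$ and $i$.  The descents of $w$ within $X$ are therefore exactly the descents of $w'$, and they are good in $w$ if and only if they are good in $w'$.  We conclude that $w$ is avoiding if and only if $w'$ is avoiding and \eqref{eq:runs} holds.

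  Given an insertion satisfying \eqref{eq:runs}, let $A$ consist of the first letters of the runs that do not begin the word, and let $B$ consist of the letters just before them.  The letters of $F$ occur in increasing order in the word of $w'$, so each pair $(A,B)$ arises from exactly one insertion: cut $1,\ldots,a$ before each element of $A$, place the initial piece (which may be empty) at the front, and place the other pieces after the elements of $B$, in order.  Finally, the free positions of $w$ are the elements of $[a]$ and those $k\in F$ with $w_k>w_a$.  The latter are the letters of $F$ after the last run, which are the ones larger than every element of $B$.
\end{proof}

\subsection{The Bijections}

\begin{proof}[Proof of Theorem~\ref{thm:bijections}]
  By induction on the number of regions, we construct bijections $\Sym_n^J(231)\to\NC_n^J\to\NN_n^J$ that preserve the number of free positions.  If there is one region, then each family has one member, and all of its positions are free.

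  Otherwise, let $x'$ and $y'$ be corresponding objects on $X$.  Let $\varphi$ be the monotone bijection from the free positions of $x'$ to those of $y'$, taken to be increasing for the first map and decreasing for the second.  Send the extension of $x'$ given by $(A,B)$ to the extension of $y'$ given by $(A,\varphi(B))$.  By Lemma~\ref{lem:extend}, this defines a bijection on $[n]$, which again preserves the number of free positions.
\end{proof}

\begin{example}
  Take the regions $\{1,2,3,4\}$, $\{5,6\}$, $\{7\}$, $\{8,9\}$, $\{10\}$, as in the running example of \cite{MW}.  On $X=\{5,\ldots,10\}$, the permutation with word $5,7,8,6,9,10$ corresponds to the noncrossing partition $\{(6,8)\}$.  Both have free positions $5,6,9,10$.  The corresponding nonnesting partition is $\{(6,9)\}$, with free positions $5,6,7,8$.  Choosing $A=\{2,3\}$ and $B=\{9,10\}$ gives the word $1,5,7,8,6,9,2,10,3,4$, and hence the three objects
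  \[
    1\;7\;9\;10\,|\,2\;5\,|\,3\,|\,4\;6\,|\,8,\qquad \{(2,9),(3,10),(6,8)\},\qquad \{(2,5),(3,6),(6,9)\}.
  \]
\end{example}

\begin{remark}
  The first bijection turns descents into bumps, so it is the map of \cite[Section~4]{MW}.  For the two families of partitions, removing the first region is the idea of \cite[Section~5]{MW}, where ``supported columns'' play the role of free positions; the trees of \cite{CFM} are also built one region at a time.  The shortening here comes from fitting the permutations into the same recursion by means of their left-to-right maxima.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCCP}
N.~Bergeron, N.~Cartier, C.~Ceballos and V.~Pilaud, \emph{Lattices of Acyclic Pipe Dreams}, arXiv:2303.11025.

\bibitem{BB}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter Groups}, Springer, New York, 2005.

\bibitem{BW}
A.~Bj\"orner and M.~L.~Wachs, \emph{Shellable Nonpure Complexes and Posets II}, Trans. Amer. Math. Soc. \textbf{349} (1997), 3945--3975.

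\bibitem{CFM}
C.~Ceballos, W.~Fang and H.~M\"uhle, \emph{The Steep-Bounce Zeta Map in Parabolic Cataland}, J. Combin. Theory Ser. A \textbf{172} (2020); arXiv:1903.08515.

\bibitem{FMN}
W.~Fang, H.~M\"uhle and J.-C.~Novelli, \emph{A Consecutive Lehmer Code for Parabolic Quotients of the Symmetric Group}, Electron. J. Combin. \textbf{28} (2021), P3.53; arXiv:2009.05342.

\bibitem{HNT}
F.~Hivert, J.-C.~Novelli and J.-Y.~Thibon, \emph{The Algebra of Binary Search Trees}, Theoret. Comput. Sci. \textbf{339} (2005), 129--165.

\bibitem{Muehle}
H.~M\"uhle, \emph{Noncrossing Arc Diagrams, Tamari Lattices, and Parabolic Quotients of the Symmetric Group}, Ann. Comb. \textbf{25} (2021), 307--344.

\bibitem{MW}
H.~M\"uhle and N.~Williams, \emph{Tamari Lattices for Parabolic Quotients of the Symmetric Group}, Electron. J. Combin. \textbf{26} (2019), P4.34.  Statement numbers refer to arXiv:1804.02761.

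\bibitem{PRV}
L.-F.~Pr\'eville-Ratelle and X.~Viennot, \emph{An Extension of Tamari Lattices}, Trans. Amer. Math. Soc. \textbf{369} (2017), 5219--5239 (published as \emph{The Enumeration of Generalized Tamari Intervals}); arXiv:1406.3787.

\bibitem{Reading}
N.~Reading, \emph{Cambrian Lattices}, Adv. Math. \textbf{205} (2006), 313--353.

\bibitem{RT}
N.~Reading and T.~Thummar, \emph{Meet the Congruences: Meet-Congruences for Combinatorialists}, arXiv:2612.25321.

\end{thebibliography}

\end{document}
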